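\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Rational curves and automorphisms of age less than two]
{Rational curves on quotients of abelian varieties by automorphisms of age less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

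\begin{abstract}
Im and Larsen proved that the quotient of a complex abelian variety by an automorphism $g\ne 1$ of finite order contains a rational curve if $\age(g)\le 1$. We show that $\age(g)<2$ suffices, unless $g$ is an involution whose fixed locus has codimension three. The exception cannot be removed, and the statement fails at age two. We also prove a non-existence theorem, which for automorphisms of order three completes the list of types that force a rational curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety and $G$ a finite group of automorphisms of $A$ fixing the origin. Although $A$ has no rational curves, $A/G$ can have many: Looijenga \cite{L} found quotients by Weyl groups which are weighted projective spaces. It can also have none. By a theorem of Pirola \cite{P}, this happens for $G=\{\pm1\}$ when $A$ is very general of dimension at least three. Naranjo and Pirola \cite{NP}, and Im, Larsen and Zhan \cite{ILZ}, have extended his theorem to certain smaller families of Kummer varieties.

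Write $e(x)=e^{2\pi ix}$. If $g\in G$ has eigenvalues $e(x_1),\ldots,e(x_d)$ on $\Lie(A)$, with $0\le x_i<1$, the multiset $(x_1,\ldots,x_d)$ is the \emph{type} of $g$, and its \emph{weight} $\sum x_i$ is $\age(g)$. Deleting the zeros gives the \emph{reduced type}. Koll\'ar and Larsen \cite{KL} proved that $A/G$ is uniruled exactly when some element of $G$ has age strictly between $0$ and $1$. Im and Larsen \cite{IL} proved that an element of age $1$ already produces a rational curve. Our main result, Theorem~\ref{main}, is the following:
\begin{quote}
\emph{If $0<\age(g)<2$, then $A/\langle g\rangle$ contains a rational curve, unless the reduced type of $g$ is $(1/2,1/2,1/2)$.}
\end{quote}
Pirola's theorem shows that the exception is genuine, so $\age(g)<3/2$ is the optimal bound without exceptions. The bound $2$ is optimal as well. The conclusion fails for $(1/2,1/2,1/2,1/2)$, again by Pirola, and for $(1/3,1/3,2/3,2/3)$ by Corollary~\ref{three} below.

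In the other direction, we consider types of any weight whose entries have a common exact denominator $n\ge 3$ and which occur in families of positive dimension. Theorem~\ref{converse} shows that if the very general member of such a family is simple and its quotient has a rational curve, then the period domain is a ball of dimension at most $10$. For $g$ of order three the two directions meet: a type with $p$ entries $1/3$ and $q$ entries $2/3$, where $p\ge q$, forces a rational curve if and only if $q=0$, or $q=1$ and $p\le4$.

As in \cite{IL}, we list the relevant types and then look for curves $X$ with $X/G$ rational which map equivariantly to $A$. Most types without moduli come from quotients of Fermat curves (compare \cite{KR}). Most types with moduli come from the families of Deligne and Mostow \cite{DM}, among them the one attached to cubic surfaces in \cite{DGK,Do}. Three types remain, with denominators $7$, $15$ and $26$. For these we use covers of $\bbp^1$ of degree $27$ and genus zero with monodromy group $W(E_6)$. Covers of this degree and monodromy group occur in Kanev's work on Prym--Tyurin varieties \cite{Ka}, and the one we use for denominator $26$ comes from a finite hypergeometric group in the sense of \cite{BH}. The non-existence proof uses Pirola's idea that such curves are rigid, together with an argument of Ax--Schanuel type.

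We do not obtain the list of all types which force a rational curve. In particular, we prove no non-existence result for types without moduli, and we cannot decide the type $(1,3,4,5,9)/11$, which has weight exactly $2$.

\section{Classifying types of weight less than two}

Call a type \emph{good} if $A/\langle g\rangle$ contains a rational curve for every pair $(A,g)$ of that type. A type is \emph{pure of level $n$} if all its entries have exact denominator $n$. We write $\fr(x)$ for the fractional part of $x$, and $m\tau$ for the type obtained from $\tau$ by $x\mapsto\fr(mx)$. If $m$ is prime to the level, $m\tau$ is a \emph{conjugate} of $\tau$.

Let $(A,g)$ be pure of level $n\ge3$. Represent $U_n=(\bbz/n\bbz)^\times$ by integers between $0$ and $n$, and let $r_t$ be the multiplicity of $t/n$ in the type. The dimension $r$ of $H_1(A,\bbq)$ over $K=\bbq(e(1/n))$ is the \emph{rank}, and $r_t+r_{-t}=r$ for all $t\in U_n$. We define the \emph{defect} to be
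$$\delta=\sum_{t\in U_n,\ t<n/2}\min(r_t,r_{-t}).$$
The weight is at least $\delta$, so weight less than $2$ forces $\delta\le1$.

Types of rank one are called \emph{primitive}. We identify them with the subsets $\Phi\subset U_n$ containing one element of each pair $\pm t$. These are the CM types of $K$, and each is realized by an abelian variety. A type of defect zero consists of $r$ copies of a primitive type. A type of defect one has
$$r_t=r\quad(t\in\Psi),\qquad r_\chi=r-1,\qquad r_{-\chi}=1,$$
where $r\ge2$ and $\Psi\sqcup\{\chi\}$ is primitive. We denote it by $\tau(\Psi,\chi,r)$. When $r=2$ it depends only on $\Psi$.

The following reductions are essentially those of \cite{IL}. For any pair $(A,g)$, let $A_n$ be the identity component of the kernel of the $n$th cyclotomic polynomial evaluated at $g$.

\begin{lem}\label{reduce}
\begin{enumerate}
\item The existence of a rational curve in $A/\langle g\rangle$ is invariant under equivariant isogeny. There is such a curve if and only if there is one in $A_n/\langle g\rangle$ for some $n\ge2$.
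\item If $m\tau$ is good, so is $\tau$.
\item Let $\Phi$ be primitive. If a single pair $(B,g)$ of type $\Phi$ has a rational curve in its quotient, then the type consisting of $r$ copies of $\Phi$ is good for every $r\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Finite morphisms take rational curves to rational curves. There are equivariant isogenies in both directions between $A$ and $\prod A_n$, and a rational curve in $(\prod A_n)/\langle g\rangle$ has non-constant image in some $A_n/\langle g\rangle$, necessarily with $n\neq1$. This gives (1). For (2), use the finite morphism $A/\langle g^m\rangle\to A/\langle g\rangle$. In (3), the Hodge decomposition is determined by the eigenspaces of $g$. So for $A$ of the given type, any $K$-linear isomorphism $H_1(A,\bbq)\cong H_1(B^r,\bbq)$ comes, up to a scalar, from an equivariant isogeny.
\end{proof}

The primitive type of least weight is $S_n=\{t\in U_n: t<n/2\}$. Let $w_n$ be its weight.

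\begin{lem}\label{weight}
For $n\ge3$ we have $|w_n-\phi(n)/8|<1/8$ and $w_n\ge\phi(n)/12$. If $w_n<2$, then $\phi(n)\le12$ or $n=34$. If $w_n<1$, then $\phi(n)\le6$ or $n=15$.
\end{lem}

\begin{proof}
The sum of $\min(t,d-t)/d$ over $0\le t<d$ is $d/4$ for even $d$ and $d/4-1/(4d)$ for odd $d$. M\"obius inversion gives
$$w_n=\frac{\phi(n)}8-\frac18\sum_{d\mid n,\ d\text{ odd}}\frac{\mu(n/d)}d .$$
The last sum vanishes if $4\mid n$. Otherwise it is $\pm m^{-1}\prod_{p\mid m}(1-p)$, where $m>1$ is the odd part of $n$. This proves the first inequality. The second follows when $\phi(n)\ge4$, and is clear for $n=3,4,6$. Finally, $\phi(n)$ is never $14$, and the levels not divisible by $4$ with $\phi(n)=16$ or $8$ have $w_{17}=36/17$, $w_{34}=32/17$, $w_{15}=14/15$ and $w_{30}=16/15$.
\end{proof}

A primitive type is \emph{induced} if it is the inverse image of a primitive type of some level $d\mid n$ with $d<n$. Every primitive type is induced if $n=12$ or $n\equiv2\pmod4$. For $J\subset S_n$, let $S_n(J)$ be obtained from $S_n$ by replacing each $t\in J$ by $n-t$. The ``notes'' columns of the tables are explained in the next section.

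\begin{prop}\label{primlist}
If $\phi(n)\le10$, every primitive type of level $n$ is induced, or conjugate to $S_n$, or conjugate to a type in Table~1. If $\phi(n)>10$, the primitive types of weight less than $2$, other than $S_n$, are those in Table~2.
\end{prop}

\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$n$ & induced & conjugates of $S_n$ & other types & conjugates & notes\\\hline
3, 4 & 0 & 2 & & &\\
5 & 0 & 4 & & &\\
7 & 0 & 6 & 1, 2, 4 & 2 & $(1,2,4)$\\
8 & 2 & 2 & & &\\
9 & 2 & 6 & & &\\\hline
11 & 0 & 10 & 1, 2, 3, 4, 6 & 10 & $(1,4,6)$\\
 & & & 1, 2, 3, 5, 7 & 10 & $(1,2,19)^*$\\
 & & & 1, 3, 4, 5, 9 & 2 & weights 2, 3\\\hline
15 & 6 & 8 & 1, 2, 4, 8 & 2 & $(1,2,12)$\\
16 & 4 & 4 & 1, 3, 5, 9 & 8 & $(1,2,13)$\\
20 & 6 & 2 & 1, 3, 7, 11 & 8 & $(1,4,15)$\\
24 & 6 & 2 & 1, 5, 7, 13 & 8 & $(1,2,21)$\\\hline
\end{tabular}
\vskip 4pt
Table 1
\end{center}

\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
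\hline
$n$ & $J$ & $n\cdot$weight & notes & $n$ & $J$ & $n\cdot$weight & notes\\\hline
13 & 6 & 22 & $(1,2,23)^*$ & 28 & 13 & 44 & $(1,4,23)$\\
13 & 5 & 24 & $(1,5,7)$ & 28 & 11 & 48 & $(1,7,20)$\\
13 & 5, 6 & 25 & $(1,2,10)$ & 28 & 11, 13 & 50 & $(1,2,25)$\\
21 & 10 & 31 & $(1,6,14)$ & 28 & 9 & 52 & $(1,3,24)$\\
21 & 8 & 35 & $(1,7,13)$ & 28 & 9, 13 & 54 & $(1,6,21)$\\
21 & 8, 10 & 36 & $(1,2,18)$ & 36 & 17 & 56 & $(1,4,31)$\\
21 & 5 & 41 & $(3,7,11)$ & 36 & 13 & 64 & $(1,11,24)$\\
26 & 11 & 40 & $(1,4,21)$ & 36 & 13, 17 & 66 & $(1,2,33)$\\
26 & 9 & 44 & Prop.~\ref{esix} & 36 & 11 & 68 & $(1,3,32)$\\
26 & 7 & 48 & $(1,3,22)$ & 36 & 11, 17 & 70 & $(1,6,29)$\\
26 & 9, 11 & 48 & $(1,2,23)$ & 42 & 19 & 70 & $(1,13,28)$\\
 & & & & 42 & 17 & 74 & $(1,14,27)$\\
 & & & & 42 & 17, 19 & 78 & $(1,2,39)$\\
 & & & & 42 & 13 & 82 & $(5,9,28)$\\\hline
\end{tabular}
\vskip 4pt
Table 2: the types $S_n(J)$
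\end{center}

\begin{proof}
For each $n$, the classes counted in Table~1 are disjoint and their sizes add up to $2^{\phi(n)/2}$. (For $n=11$, the three classes of size $10$ have least weights $15/11$, $16/11$ and $18/11$.)

For the second assertion, Lemma~\ref{weight} leaves the levels $n=13$, $21$, $26$, $28$, $34$, $36$, $42$, for which $nw_n=21$, $30$, $36$, $42$, $64$, $54$, $66$ respectively. The weight of $S_n(J)$ is less than $2$ exactly when $nw_n+\sum_{t\in J}(n-2t)<2n$. Table~2 lists the non-empty solutions $J$.
\end{proof}

\begin{prop}\label{balllist}
The types $\tau(\Psi,\chi,r)$ of weight less than $2$ are those in Table~3.
\end{prop}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $\Psi$, for $r=2$ & types with $r\ge3$ & notes\\\hline
3 & $\emptyset$ & $\chi=1$, $r\le4$; \ $\chi=2$, $r=3$ & $(1^2,2^5)^*$\\
4 & $\emptyset$ & $\chi=1$, $r\le5$; \ $\chi=3$, $r=3$ & $(1^6,2)$\\
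6 & $\emptyset$ & $\chi=1$, $r\le7$; \ $\chi=5$, $r=3$ & $(1^{10},2)$\\\hline
5 & $\{1\},\{2\}$ & & $(1^5)$\\
7 & $\{1,2\}$ & & Prop.~\ref{esix}\\
8 & $\{1\},\{3\}$ & $\tau(\{1\},3,3)$ & $(1^4,4)$\\
9 & $\{1,2\}$ & & $(1^4,5)$\\
10 & $\{1\},\{3\}$ & $\tau(\{1\},3,3)$ & $(1^4,6)$\\
12 & $\{1\},\{5\}$ & $\tau(\{1\},5,3)$ & $(1^4,8)$\\
12 & & $\tau(\{1\},7,3)$ & $g^2\to$ level 6\\
14 & $\{1,3\},\{1,5\}$ & & $(1^4,10)$\\
15 & $\{1,2,4\}$ & & Prop.~\ref{esix}\\
18 & $\{1,5\}$ & & $g^2\to$ level 9\\
18 & $\{1,7\}$ & & $g^3\to$ level 6\\\hline
\end{tabular}
\vskip 4pt
Table 3
\end{center}

\begin{proof}
Put $\wt(\Psi)=\sum_{t\in\Psi}t/n$. The weight of $\tau(\Psi,\chi,r)$ is
$$1+r\wt(\Psi)+(r-2)\chi/n .$$
If this is less than $2$, then $\wt(\Psi)<1/2$. Adjoining to $\Psi$ the smaller of $\chi$ and $n-\chi$ shows that $w_n<1$, so $\phi(n)\le6$ or $n=15$ by Lemma~\ref{weight}. The second column lists all $\Psi$ with $\wt(\Psi)<1/2$ at these levels. The third lists the solutions of $r\wt(\Psi)+(r-2)\chi/n<1$ with $r\ge3$.
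\end{proof}

\section{Rational curves in $A/\langle g\rangle$}

From now on $G=\langle g\rangle$. All our rational curves come from the following observation.

\begin{lem}\label{jac}
Let $G$ act on a smooth projective connected curve $X$ with $X/G\cong\bbp^1$, and let $P\ne0$ be an equivariant quotient of $\Jac(X)$. There is an equivariant morphism $f\colon X\to P$ such that $f^*$ is injective on $H^1(P,\bbq)$. In particular, $P/G$ contains a rational curve.
\end{lem}

\begin{proof}
The divisor class of $\sum_{h\in G}hx$ does not depend on $x\in X$. Hence the equivariant map $x\mapsto|G|x-\sum_hhx$ to $\Jac(X)$ is a translate of $|G|$ times an Abel--Jacobi map. Compose it with $\Jac(X)\to P$.
\end{proof}

Let $\gamma_1,\ldots,\gamma_N$ generate a finite group $\Gamma$ and have product $1$. Let $Y\to\bbp^1$ be a $\Gamma$-cover with these local monodromies at $N$ given points. For a non-trivial irreducible representation $V$ of $\Gamma$, the multiplicity of $V$ in $\Lie\Jac(Y)$ is the dimension of the space of equivariant holomorphic $V$-valued $1$-forms on $Y$. By the Chevalley--Weil formula \cite{CW}, it equals
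\begin{equation}\label{cw}
\sum_{i=1}^N\age(\gamma_i^{-1}|V)-\dim V .
\end{equation}

\begin{prop}\label{cyclic}
Let $m_1,\ldots,m_N$ be non-zero elements of $\bbz/n\bbz$, $n\ge3$, which generate it and have sum $0$. Let $X\to\bbp^1$ be the cyclic cover of degree $n$ with local monodromies $g^{m_i}$. The level $n$ part $P$ of $\Jac(X)$ has rank $N-2$ and multiplicities
$$r_t=N-1-\sum_i\fr(tm_i/n).$$
If $n\equiv2\pmod4$ and exactly two $m_i$ are odd, then $X/\langle g^2\rangle$ is also rational.
\end{prop}

\begin{proof}
The formula is \eqref{cw}. In the last assertion, $X/\langle g^2\rangle$ is a double cover of $\bbp^1$ with two branch points.
\end{proof}

An unstarred tuple in the tables refers to this construction, with exponents denoting repetition. A starred tuple is taken modulo $2n$, and refers to the pair $(P,g^2)$, which has level $n$.

\begin{prop}\label{esix}
For $(n,r)=(26,1)$, $(7,3)$ and $(15,3)$ there is a curve $X$ with an automorphism $g$ of order $n$, depending on $r+2$ arbitrary distinct points of $\bbp^1$, such that $X/G$ is rational and $\Jac(X)$ has an equivariant quotient $P$ of level $n$ whose type is conjugate to
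$$S_{26}(\{9\}),\qquad \tau(\{1,2\},3,3),\qquad \tau(\{1,2,4\},7,3)$$
respectively.
\end{prop}

\begin{proof}
Put $\epsilon=0$ if $r=1$ and $\epsilon=1$ if $r=3$. Consider the lattice with basis $v_1,\ldots,v_6$ and Gram matrix
$$\begin{pmatrix}2I&C\\C&2I\end{pmatrix},\qquad C=\begin{pmatrix}\epsilon&1&0\\1&-1&1\\0&1&1\end{pmatrix}.$$
The characteristic polynomial of $C$ is $\lambda^3-3\lambda+1$ for $\epsilon=0$ and $(\lambda-1)(\lambda^2-3)$ for $\epsilon=1$. So the lattice is positive definite of determinant $3$. The roots $v_i$ generate an irreducible root system spanning it, which must be $E_6$. Thus the reflections $s_i$ in the $v_i$ generate $W=W(E_6)$. (These are the diagrams $E_6(a_1)$ and $E_6(a_2)$ of Carter \cite{Ca}.) Let $\rho$ be the reflection representation, and put
$$b=s_1\cdots s_{6-r},\qquad c=s_1\cdots s_6 .$$

Each eigenvalue $2\cos\pi\theta$ of $C$ gives a plane on which $s_1s_2s_3$ and $s_4s_5s_6$ act as reflections, and on which $c$ has eigenvalues $e(\pm\theta)$. For $r=1$ the roots $v_1,\ldots,v_5$ form a $D_5$ diagram, with Coxeter element $b$. For $r=3$, $b$ is a product of three commuting reflections. The eigenvalues $e(\alpha)$ of $c$ and $e(\beta)$ of $b$ are therefore given by
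$$\begin{array}{lll}
r=1:&\alpha=\frac19,\frac29,\frac49,\frac59,\frac79,\frac89,\quad&\beta=0,\frac18,\frac38,\frac12,\frac58,\frac78;\\[4pt]
r=3:&\alpha=\frac16,\frac16,\frac13,\frac23,\frac56,\frac56,&\beta=0,0,0,\frac12,\frac12,\frac12 .
\end{array}$$

Let $Y\to\bbp^1$ be the cover with group $\Gamma=W\times G$ and local monodromies
$$(b,g),\ (s_{7-r},1),\ \ldots,\ (s_6,1),\ (c^{-1},g^{-1}).$$
These elements generate $\Gamma$. Indeed, the subgroup they generate maps onto both factors, and its intersection with $W$ is normal and contains a reflection. Put $X=Y/W(D_5)$, so that $X/G\to\bbp^1$ is a connected cover of degree $27$.

The permutation representation of $W$ on $W/W(D_5)$, that is, on the $27$ lines, is $\rho\oplus\Sym^2\rho$. The number of cycles of an element is the dimension of its fixed space in this representation. This number is $21$ for a reflection. For $b$ and $c$ it is $5$ and $3$ when $r=1$, and $15$ and $5$ when $r=3$. The total ramification of $X/G\to\bbp^1$ is thus $22+6+24=52$ or $12+18+22=52$. Since $52=2\cdot27-2$, the curve $X/G$ is rational.

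Let $P$ be the level $n$ part of the factor of $\Jac(X)$ cut out by the central idempotent of the rational representation $\rho$. The $W(D_5)$-invariants in $\rho$ form a line. So the multiplicity $r_t$ for $P$ is given by \eqref{cw} with $V=\rho\otimes\psi_t$, where $\psi_t(g)=e(t/n)$. Put $x=t/n$. Since $\sum\alpha=3$ and $\sum\beta=(6-r)/2$, and the eigenvalues are stable under inversion,
\begin{align*}
r_t&=\sum_\beta\fr(-x-\beta)+\frac r2+\sum_\alpha\fr(x+\alpha)-6\\
&=r-\#\{\alpha:0<\alpha<x\}+\#\{\beta:0<\beta<x\}.
\end{align*}
For $n=26$ this is the primitive type $\{1,5,11,17,19,23\}$. Multiplication by $17$ takes it to $\{1,3,5,7,11,17\}=S_{26}(\{9\})$. For $r=3$, we get $r_t=3,1,0$ when $x$ lies in $(0,\frac16)$, $(\frac16,\frac13)$, $(\frac13,\frac12)$ respectively. The type is then $\tau(\{1,4\},5,3)$ for $n=7$ and $\tau(\{1,2,8\},11,3)$ for $n=15$. Multiplication by $2$ gives the stated types.
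\end{proof}

\begin{cor}\label{rigid}
Every type of level $n\ge3$, defect zero and weight less than $2$ is good.
\end{cor}

\begin{proof}
By Lemma~\ref{reduce}(3) we need only treat primitive types. By Proposition~\ref{cyclic} and Lemma~\ref{jac}, a triple $(m_1,m_2,m_3)$ shows that
$$\{t\in U_n:\ \fr(tm_1/n)+\fr(tm_2/n)+\fr(tm_3/n)=1\}$$
is good. The triple $(1,1,n-2)$ gives $S_n$. Each triple in Tables~1 and~2 gives the type next to it, after reduction modulo $n$ in the starred cases. Together with Proposition~\ref{esix}, this covers Table~2, and all of Table~1 except two types of level $11$ whose weights are $2$ and $3$.

If $\Phi$ is induced from a good type of level $d$, then $(n/d)\Phi$ consists of copies of that type, so $\Phi$ is good by Lemma~\ref{reduce}. For $\phi(n)\le10$ this leaves only the two types of level $22$ induced from the exceptions of level $11$. They are the conjugates of $\{1,3,5,9,15\}$, which is given by the triple $(1,3,18)$. Now apply Proposition~\ref{primlist}.
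\end{proof}

Types of positive defect have moduli, which we recall from \cite{Sh}. A $g$-invariant polarization of a pair of level $n\ge3$ amounts to a Hermitian form on the $K$-vector space $H_1(A,\bbq)$, whose signatures are determined by the type. Fix the lattice, the action of $g$ and the form. The compatible complex structures make up a symmetric domain $\cD$ of dimension $\sum_{t<n/2}r_tr_{-t}$. The quotient $M$ of $\cD$ by a sufficiently small congruence subgroup is a smooth quasi-projective variety carrying a polarized abelian scheme $\cA$ with an action of $G$. We call $\cA\to M$ a \emph{family} of the given type. For $\tau(\Psi,\chi,r)$, the domain $\cD$ is a ball of dimension $r-1$. A point of it is the line of holomorphic forms in the $e(-\chi/n)$-eigenspace of $H^1(A,\bbc)$.

For cyclic covers the next lemma is classical \cite{DM}.

\begin{lem}\label{period}
Suppose that Proposition~\ref{cyclic} or~\ref{esix} gives abelian varieties $P$ of type $\tau(\Psi,\chi,r)$. As the branch points vary, the $P$ fill out a dense subset of the corresponding variety $M$.
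\end{lem}

\begin{proof}
In both constructions we have a $\Gamma$-cover $Y$ of the $x$-line branched at $0,p_1,\ldots,p_r,\infty$, and an irreducible representation $V$ of $\Gamma$ with the following properties. The monodromy on $V$ has no eigenvalue $1$ at $0$ and $\infty$. At each $p_i$ it has exactly one eigenvalue different from $1$. The equivariant holomorphic $V$-valued forms are the multiples of a single form $u$, and the period point is the line spanned by the class of $u$.

Choose $u$ to depend holomorphically on $p=(p_1,\ldots,p_r)$. Near $p_i$,
$$u=\bigl(a_i(x)(x-p_i)^{-\mu_i}+b_i(x)\bigr)\,dx,\qquad 0<\mu_i<1,$$
where $a_i$ and $b_i$ are holomorphic, with values in the non-trivial eigenline and in the fixed hyperplane respectively. The values of $u$ span $V$, so $a_i$ is not identically zero. Moreover $a_i(p_i)\ne0$ for general $p$. Otherwise $\partial u/\partial p_i$ would be a holomorphic form whose $a_i$-component vanishes to lower order than that of $u$, and so would not be a multiple of $u$.

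Suppose that the derivative of the period map at a general $p$ kills $\xi=\sum\xi_i\,\partial/\partial p_i$. Then $\partial_\xi u-\kappa u$ has no periods for some constant $\kappa$. It therefore equals $dh$ for an equivariant meromorphic function $h\colon Y\to V$. This function is holomorphic away from the $p_i$. It vanishes over $0$ and $\infty$, by equivariance. Near $p_i$ it is $-\xi_ia_i(p_i)(x-p_i)^{-\mu_i}$ plus terms of higher order. Hence $h\,dx/x$ is holomorphic on $Y$, and equals $\kappa'u$ for some $\kappa'$. Comparing leading terms gives $\xi_i=-\kappa'p_i$ for all $i$. The period map thus has rank $r-1=\dim M$. It is algebraic on a finite cover of the space of branch points, so it is dominant.
\end{proof}

A single type has many families, so Lemma~\ref{period} does not by itself show that a type is good. The parity condition in the next theorem deals with this.

\begin{thm}\label{ball}
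Suppose that Proposition~\ref{cyclic} or~\ref{esix} gives abelian varieties of type $\tau(\Psi,\chi,r)$ with $r$ odd. Then $\tau(\Psi,\chi,r')$ is good for $2\le r'\le r$.
\end{thm}

\begin{proof}
Let $A$ have type $\tau(\Psi,\chi,r')$, let $B$ have type $\Psi\cup\{\chi\}$, and put $A'=A\times B^{r-r'}$. This has type $\tau(\Psi,\chi,r)$. Choose an invariant polarization on it. Its Hermitian form has the same signatures as the form defining the variety $M$ of Lemma~\ref{period}. So the ratio $\lambda$ of the two discriminants is a totally positive element of the real subfield of $K$. Multiplying the form of $A'$ by $\lambda$ gives another polarization, and multiplies the discriminant by $\lambda^r$. Since $r$ is odd, the discriminants now agree up to a square. By Landherr's theorem \cite{La}, Hermitian forms over $K$ are classified by rank, signatures, and discriminant modulo norms. Hence $A'$ is equivariantly isogenous to a fibre $P_0$ of $\cA\to M$, and there is an equivariant surjection $\pi\colon P_0\to A$.

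By Lemmas~\ref{jac} and~\ref{period}, $P_0$ is the special fibre of a one-parameter family whose other members $P_s$ receive an algebraic family of equivariant maps $f_s\colon X_s\to P_s$. Here $X_s/G$ is rational and $f_s^*$ is injective on $H^1$. Let $Z$ be the limit in $P_0$ of the effective cycles $(f_s)_*[X_s]$. Rational curves specialize to unions of rational curves, so every component of $Z$ has rational image in $P_0/G$.

The alternating form $\int_{X_s}f_s^*(\omega\wedge\omega')$ on $H^1(P_s,\bbc)$ is non-degenerate, by the Riemann bilinear relations. It depends only on the homology class of the cycle, so $\int_Z\omega\wedge\omega'$ is non-degenerate on $H^1(P_0,\bbc)$. Therefore $\pi$ cannot contract every component of $Z$. The image in $A/G$ of a component which is not contracted is a rational curve.
\end{proof}

\begin{cor}\label{defectone}
Every type in Table~3 is good. At levels $3$, $4$ and $6$, all types of defect one and rank at most $5$, $5$ and $9$ respectively are good.
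\end{cor}

\begin{proof}
The tuples in the first three rows give $\tau(\emptyset,1,r)$ with $r=5,5,9$. The second assertion follows from Theorem~\ref{ball} and conjugation.

For $n=5,8,9,10,12,14$ there is exactly one $\chi\in U_n$ between $n/4$ and $n/2$, and the tuple $(1^4,n-4)$ gives $\tau(\{t\in U_n:t<n/4\},\chi,3)$. This covers the rows with these tuples, since two sets $\Psi$ in the same row are conjugate. Proposition~\ref{esix} covers levels $7$ and $15$.

For $\tau(\{1\},7,3)$ at level $12$, the automorphism $g^2$ has type $\tau(\emptyset,1,6)$ of level $6$. The same holds for $g^3$ when $n=18$ and $\Psi=\{1,7\}$. When $n=18$ and $\Psi=\{1,5\}$, the type of $g^2$ is conjugate to the one listed at level $9$. Lemma~\ref{reduce}(2) finishes the proof.
\end{proof}

We can now collect the cases.

\begin{thm}\label{main}
Let $g\neq1$ be an automorphism of finite order of a complex abelian variety $A$. If $\age(g)<2$ and the reduced type of $g$ is not $(1/2,1/2,1/2)$, then $A/\langle g\rangle$ contains a rational curve.
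\end{thm}

\begin{proof}
We use Lemma~\ref{reduce}(1). If $A_n\ne0$ for some $n\ge3$, its type has weight less than $2$, hence defect at most one. It is good by Corollary~\ref{rigid}, or by Proposition~\ref{balllist} and Corollary~\ref{defectone}. Otherwise $g$ is an involution and $\dim A_2$ is $1$ or $2$. Then $A_2$ has a quotient which is an elliptic curve or is isogenous to the Jacobian of a curve of genus two, and Lemma~\ref{jac} applies.
\end{proof}

\begin{cor}\label{codim}
Suppose that the fixed locus of $g\ne1$ has codimension $c\le3$, and that $g^2\ne1$ if $c=3$. Then $A/\langle g\rangle$ contains a uniruled subvariety of codimension $c-1$. In particular, the quotient of an abelian threefold by a finite group of automorphisms not contained in $\{\pm1\}$ has a rational curve.
\end{cor}

\begin{proof}
Let $B$ be the image of $1-g$, which has dimension $c$. Since $\age(g)+\age(g^{-1})=c$, Theorem~\ref{main} applies to $g$ or $g^{-1}$ and gives a rational curve $Z\subset B/\langle g\rangle$. As in \cite{IL}, addition induces a finite morphism $Z\times A_1\to A/\langle g\rangle$, whose image is the required subvariety.
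\end{proof}

\section{Quotients without rational curves}

Fix a family $\cA\to M$ of level $n\ge3$, rank $r$ and defect $\delta\ge1$. We assume that its very general member is simple. This is automatic unless $r=2$ and all $r_t=1$ \cite[Theorem~5]{Sh}. Suppose that the quotient of a very general member by $G$ contains a rational curve.

The rational curves in the fibres of $\cA/G\to M$ fall into countably many algebraic families, so one of these dominates $M$. Take a multisection, normalize a component of the inverse image in $\cA$, and pass to a suitable \'etale neighbourhood of the generic point. We obtain an irreducible variety $S$ \'etale over $M$, a smooth family $\cX\to S$ of connected projective curves $X_s$, a subgroup $1\ne H\subset G$, and an $H$-equivariant map
$$f\colon\cX\to\cA\times_MS$$
which is non-constant on fibres. Here $\cX\to\cX/H=\bbp^1\times S$ is an $H$-cover branched along $N$ disjoint sections. By simplicity, $f^*$ embeds $H^1(A_s,\bbq)$ in $H^1(X_s,\bbq)$ for very general $s$, and hence for all $s$.

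Our first argument combines the rigidity idea of \cite{P} with a Castelnuovo--de Franchis argument over a disc, as in \cite{GST}.

\begin{prop}\label{defect}
The defect is one.
\end{prop}

\begin{proof}
Take a point $0\in S$ with $A_0$ simple, an element $t$ with $r_t,r_{-t}\ge1$, and non-zero classes $u_1,u_2\in H^{1,0}(A_0)$ with eigenvalues $e(t/n)$, $e(-t/n)$. The locus in $\cD$ where both classes remain of type $(1,0)$ has dimension
$$(r_t-1)(r_{-t}-1)+\sum r_{t'}r_{-t'},$$
the sum running over the other pairs $\pm t'$. If $\delta\ge2$, this is positive, and the locus contains a disc $\Delta\subset S$ through $0$.

Over $\Delta$ the $u_i$ are linear functions on $\Lie(A_s)$ with constant periods. Their differentials are closed holomorphic eigenforms on the total space. Let $\omega_1,\omega_2$ be their pull-backs to the surface $\cX_\Delta$. The form $\omega_1\wedge\omega_2$ is $H$-invariant. Contracting it with a vector field on $\Delta$ gives an invariant holomorphic $1$-form on each $X_s$, which vanishes because $X_s/H=\bbp^1$. So $\omega_1\wedge\omega_2=0$.

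Write $\omega_2=p\,\omega_1$. The meromorphic function $p$ is non-constant on $X_0$. As the forms are closed, $dp=q\,\omega_1$ for a meromorphic function $q$, and $dp\wedge dq=0$. Hence the polynomial relation between $p$ and $q$ on $X_0$ holds throughout $\cX_\Delta$. Let $C$ be the smooth projective curve it defines. The forms $\omega_1$ and $\omega_2$ are the pull-backs of $dp/q$ and $p\,dp/q$, which must be holomorphic on $C$. Thus $C$ has genus at least two, and the meromorphic map $\cX_\Delta\dashrightarrow C$ is holomorphic.

Now $H^1(C,\bbq)$ is a constant Hodge substructure of $H^1(X_s,\bbq)$ which meets $H^1(A_s,\bbq)$ non-trivially. Since $A_0$ is simple, it contains $H^1(A_s,\bbq)$. The Hodge structure of $A_s$ is then constant along $\Delta$, a contradiction.
\end{proof}

So the type is $\tau(\Psi,\chi,r)$, and $\dim\cX=r$. Put $\Phi=\Psi\cup\{\chi\}$ and fix $t\in\Phi$. Let $\cH$ be the flat algebraic vector bundle on $S$ with fibres $H_1(A_s,\bbc)$, and let $\cF$ be the kernel of $\cH\to\Lie(\cA)$. A subscript $t$ denotes the $e(t/n)$-eigenspace. The bundle $\cF_t$ is zero for $t\in\Psi$ and has rank one for $t=\chi$. The monodromy group of $S$ has finite index in an arithmetic group, so it acts irreducibly on $\cH_t$ by the Borel density theorem.

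The universal vector extension of $\cA$ is an algebraic extension of $\cA$ by $\cF$. Analytically it is $\cH/H_1(A_s,\bbz)$, and the connection whose leaves are the images of flat sections is algebraic \cite{MM}. Divide it by the $\cF_{t'}$ with $t'\neq t$ and pull back by $f$. This gives an $H$-equivariant $\cF_t$-torsor $\cT$ on $\cX$. A rational section of $\cT$ determines locally a function $z$ with values in $\cH_t$, up to a flat section. Its covariant derivative $\eta$ is a rational $\cH_t$-valued $1$-form on $\cX$. In a flat basis, $\eta=dz$. The periods of $\eta$ on $X_s$ are the $t$-components of the classes in $f_*H_1(X_s,\bbz)$, so they span the fibre of $\cH_t$.

The next lemma is in the spirit of the Ax--Schanuel theorem for connections of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. We give a direct proof.

\begin{lem}\label{rank}
For every rational section of $\cT$, the map $\eta\colon T\cX\to\cH_t$ is generically an isomorphism.
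\end{lem}

\begin{proof}
Suppose that $\eta$ is regular of constant rank $k<r$ on a dense Zariski open set $\cX^\circ$. On the universal cover of $\cX^\circ$ we have a map $z$ to $\bbc^r$, and the deck transformations act on it by affine maps. Let $\mathfrak h$ be the space of affine vector fields on $\bbc^r$ whose value at $z(y)$ lies in the image of $dz_y$ for all $y$. It is stable under these affine maps.

We claim that $\mathfrak h=0$. If $w\mapsto Lw+v$ belongs to $\mathfrak h$, then so does the constant field $L\lambda$ for every period $\lambda$ of $\eta$ on a fibre. These periods span $\bbc^r$, so a non-zero $\mathfrak h$ contains a non-zero constant field. By irreducibility it contains all constant fields, contradicting $k<r$.

Let $E$ be the variety of pairs $(y,\iota)$ with $y\in\cX^\circ$ and $\iota$ a basis of $\cH_t$ at $y$. Extend $\iota$ to a flat basis and take the local primitive of $\eta$ which vanishes at $y$. Its image is a germ $Z(y,\iota)$ at $0$ of a $k$-dimensional submanifold of $\bbc^r$. Since $\eta$ and the connection are algebraic, every finite jet of $Z(y,\iota)$ depends algebraically on $(y,\iota)$. So for a fixed $(y_0,\iota_0)$, the set
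$$R=\{(y,\iota):Z(y,\iota)=Z(y_0,\iota_0)\}$$
is Zariski closed.

Normalize $z$ by means of $(y_0,\iota_0)$, and let $Z$ be its local image. Near $(y_0,\iota_0)$, describe $\iota$ by a matrix $a$ relative to the flat basis, so that $Z(y,\iota)$ is the germ of $a(Z-z(y))$. Along a holomorphic arc in $R$ through $(y_0,\iota_0)$, the affine maps $w\mapsto a(w-z(y))$ preserve $Z$ near $0$. Their logarithmic derivatives are tangent to $Z$, hence lie in $\mathfrak h$ by analytic continuation, and so vanish. Thus $R$ is given near $(y_0,\iota_0)$ by $a=1$ and $z(y)=0$. It has dimension $r-k>0$ there.

Choose an irreducible algebraic curve in $R$ through this point, with normalization $R_0$. The map $R_0\to\cX^\circ$ is non-constant, $\eta$ pulls back to zero, and $\iota$ is a flat basis of $\cH_t$ on $R_0$. The eigenspaces of $\cH$ are Galois conjugate, so $\cH$ has trivial monodromy on $R_0$. The period map therefore lifts to a map from $R_0$ to the bounded domain $\cD$, and is constant. As $S\to M$ is \'etale, $R_0$ maps into a single fibre $X_s$. So $\eta$ vanishes on $X_s$, although its periods there are not all zero. This is a contradiction.
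\end{proof}

Let $g^{m_i}$, of order $d_i>1$, be the local monodromy of $\cX\to\bbp^1\times S$ along the $i$th branch section. Put $\nu_i=\fr(tm_i/n)$ and $\sigma(t)=\sum_i\nu_i$.

\begin{prop}\label{ineq}
We have $r\sigma(t)\le N-2$ for $t\in\Psi$, and $r\sigma(\chi)\le2(N-2)$.
\end{prop}

\begin{proof}
We first choose an equivariant rational section of $\cT$ with few poles. If $t\in\Psi$, there is a unique section; put $D=0$. Suppose $t=\chi$, and work over the generic point of $S$. The equivariant sections of $\cT$ form a torsor on $\bbp^1$ under the line bundle $L$ of $\chi$-eigenfunctions, which has degree $-\sigma(\chi)$. The torsor corresponds to an extension
$$0\to L\to L'\to\cO\to0 .$$
The bundle $L'$ splits, so it has a line subbundle of degree at least $-\sigma(\chi)/2$. This subbundle cannot map to zero in $\cO$. Its image is $\cO(-D)$, with $D$ effective and $\deg D\le\sigma(\chi)/2$. We get an equivariant section of $\cT$ with poles bounded by $D$. Shrink $S$ so that $D$ is a relative divisor.

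Let $\bar\eta$ be the image of $\eta$ in $\cH_t/\cF_t=\Lie(\cA)_t$, which has rank $k=r_t$. By Lemma~\ref{rank}, $\bar\eta$ is generically surjective. Its restriction to $X_s$ is the $t$-component of $df$, which is non-zero. Hence, near a general $s$, we can choose $k-1$ coordinate vector fields $\partial_1,\ldots,\partial_{k-1}$ on $S$ such that
$$\omega=\det\bigl(\bar\eta(\partial_y),\bar\eta(\partial_1),\ldots,\bar\eta(\partial_{k-1})\bigr)\,dy$$
is a non-zero meromorphic $1$-form on $X_s$. Here $y$ is a local fibre coordinate, and $\omega$ does not depend on its choice.

Locally $z=z_0+(a/\theta)u$. In this expression $z_0$ comes from a holomorphic equivariant section of $\cT$, $a$ is a holomorphic eigenfunction, $\theta$ is an equation of $D$, and $u$ is a generator of $\cF_t$ coming from $S$. The second term is absent if $t\in\Psi$. Thus
$$\bar\eta\equiv dz_0+(a/\theta)\nabla u\pmod{\cF_t},\qquad \nabla_{\partial_y}u=0 .$$
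Each of the last $k-1$ columns of the determinant therefore has poles bounded by the pull-back of $D$, and the first has none.

At a ramification point over the $i$th branch point, choose $y$ so that $g^{m_i}$ multiplies it by $e(1/d_i)$. After subtracting a constant from $z_0$, both $z_0$ and $a$ are multiplied by $e(\nu_i)$ under $g^{m_i}$. So both are divisible by $y^{d_i\nu_i}$. Apart from the factor $\theta^{1-k}$, the form $\omega$ then vanishes there to order at least $kd_i\nu_i-1$. Comparing with the Riemann--Hurwitz formula for $\deg\omega$, and dividing by $|H|$, we get
$$N-2-\sum_i\frac1{d_i}\ \ge\ \sum_i\Bigl(k\nu_i-\frac1{d_i}\Bigr)-(k-1)\deg D .$$
For $t\in\Psi$ this reads $N-2\ge r\sigma(t)$. For $t=\chi$ it gives
$$N-2\ge(r-1)\sigma(\chi)-(r-2)\sigma(\chi)/2=r\sigma(\chi)/2.\qedhere$$
\end{proof}

\begin{thm}\label{converse}
Let $(A,g)$ be a very general member of a family of level $n\ge3$, rank $r$ and positive defect. Assume that $A$ is simple, as is always the case for $r\ge3$. If $A/\langle g\rangle$ contains a rational curve, then the defect is one and
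$$r<6+\frac{12}{\phi(n)} .$$
Moreover, $r<2n$ if $n\in\{3,4,6\}$, and $r<4n/(n-1)$ if $n$ is prime.
\end{thm}

\begin{proof}
The defect is one by Proposition~\ref{defect}. Put $\ell=\phi(n)/2$. Adding the $\ell$ inequalities of Proposition~\ref{ineq} gives
$$r\sum_{i=1}^N\ \sum_{t\in\Phi}\fr(tm_i/n)\le(\ell+1)(N-2).$$
Hence for some $i$ the type $m_i\Phi$ has weight less than $(\ell+1)/r$. This type has $\ell$ entries and is pure of level $d_i$. If $d_i=2$, its weight is $\ell/2$. Otherwise it is a union of $2\ell/\phi(d_i)$ primitive types, and its weight is at least $\ell/6$ by Lemma~\ref{weight}. In both cases $r<6(\ell+1)/\ell$, which is the first bound. If $\ell=1$, the weight is at least $1/n$. If $n$ is prime, it is at least $w_n=(n^2-1)/(8n)$. These give the other two bounds.
\end{proof}

In particular, no pure type of level $n\ge3$, positive defect and rank at least $12$ is good.

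\begin{cor}\label{three}
Let $n\in\{3,4,6\}$, and let $\tau$ be a non-empty type with $p$ entries $1/n$ and $q$ entries $1-1/n$. Replacing $\tau$ by a conjugate, assume $p\ge q$.
\begin{enumerate}
\item If $n=3$, then $\tau$ is good if and only if $q=0$, or $q=1$ and $p\le4$.
\item If $n=4$ or $6$, then $\tau$ is good if $q=0$, or if $q=1$ and $p\le2n-4$. It is not good if $q\ge2$, or if $q=1$ and $p\ge2n-1$.
\end{enumerate}
Whenever we assert that $\tau$ is not good, the quotient of a very general member of any family of type $\tau$ has no rational curve.
\end{cor}

\begin{proof}
The rank is $p+q$ and the defect is $q$. The existence statements follow from Corollaries~\ref{rigid} and~\ref{defectone} and Lemma~\ref{reduce}(3). In the other cases the rank is at least $4$, and Theorem~\ref{converse} applies.
\end{proof}

For $n=4$ and $6$, the two types with $q=1$ and $p=2n-3$ or $2n-2$ remain undecided.

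\end{document}
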